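\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}[1]{\mathsf{#1}}

\begin{document}

\title{On the undecidability of optimal quantization in sequential
decentralized detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bayesian sequential decentralized detection with sensors that
have neither memory nor feedback, so that a design is a sequence of
quantizers fixed in advance. Stationary designs are known to be suboptimal
in general, and the problem has long been presumed intractable. We prove
that it is undecidable. No algorithm can determine whether a stationary
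design is optimal, or whether the optimal cost lies below a given rational
number. This holds for two simple hypotheses, i.i.d.\ observations on finite
alphabets, a bounded number of conditionally independent sensors with
one-bit messages, and every fixed rational cost per sample in $(0,1/2)$. We
also determine which sets of quantizer sequences can be optimal: up to
computable recoding, they are exactly the nonempty effectively closed sets.
In particular, there is a problem with rational data that has optimal
designs, none of which can be generated by a computer program.
\end{abstract}

\noindent {\bf Keywords:} decentralized detection; sequential detection;
quantizer design; stationarity; undecidability; weighted automata.

\section{Introduction}

In a decentralized detection problem, several sensors observe data whose law
depends on a hypothesis $H\in\{0,1\}$. Each sensor quantizes what it sees,
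and a fusion center must infer $H$ from the quantized
values~\cite{Tenney81,Tsitsiklis93}. In the sequential version, fresh data
arrive at every time step and the fusion center also decides when to stop.
The aim is to minimize the probability of error plus $c$ times the expected
number of steps. Without quantization this is Wald's problem, whose solution
is described by two thresholds~\cite{Wald48,Arrow49}. The basic question of
the decentralized theory is whether the optimal quantizers have a comparably
simple description.

Veeravalli, Ba\c{s}ar and Poor~\cite{Veeravalli93} distinguished five
information structures, Cases A to E. They solved Case E, in which past
messages are fed back to the sensors, by dynamic programming. The simplest
architecture is Case A, where there is no feedback and no local memory. With
conditionally independent sensors, each quantizer may then be taken to be a
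likelihood ratio threshold rule~\cite{Tsitsiklis86}, so the only issue is
how the thresholds vary with time. It was conjectured that they need not
vary at all~\cite{Veeravalli93,Veeravalli99}. Nguyen, Wainwright and
Jordan~\cite{Nguyen08} refuted this conjecture. They described Case A as
presumably intractable, and studied periodic, or \emph{blockwise
stationary}, designs as a substitute. Later work on this and related models
has concentrated on the limit $c\to0$; see, for example,
\cite{Mei08,Fellouris11,Wang11,Naghshvar13}. For a given $c$, it has
remained unknown how to tell whether a stationary design is optimal, and
what an optimal design looks like when it is not.

The main contribution of this paper is to settle both questions. First,
there is no algorithm that decides whether a stationary design, or a
blockwise stationary design, is optimal (Theorem~\ref{ThmUndec}). Nor is
there a complete system of finitely checkable certificates for such
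optimality. Second, optimal designs can be as complicated as general
computability considerations allow. Every nonempty set of binary sequences
that is defined by an enumerable list of forbidden prefixes is, after
recoding, the set of optimal designs of some problem
(Theorem~\ref{ThmUniversal}). Hence no class of designs generated by finite
programs contains an optimal design for every problem.

The closest hardness results are of two kinds. Tsitsiklis and
Athans~\cite{Tsitsiklis85} proved that static decentralized detection is
NP-complete, and their reduction uses dependence between the sensors given
the hypothesis. Madani, Hanks and Condon~\cite{Madani03} proved
undecidability for unobservable Markov decision processes, building on the
theory of probabilistic automata~\cite{Paz71}; see also~\cite{Blondel03}.
There the controller drives a hidden Markov chain with arbitrary transition
matrices. Neither source of difficulty is present here. The sensors are
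conditionally independent, the hidden state is one bit that never changes,
and the information in a batch of samples does not depend on the order in
which the quantizers are used. What we show is that \emph{optimal stopping
alone} makes the order matter enough to simulate arbitrary matrix products.
The passage from matrix products to undecidability then follows the
classical route of~\cite{Paz71,Blondel03,Madani03}.

The results have some limitations. They concern exact optimality: the
optimal cost can be approximated to any accuracy by exhaustive search
(Lemma~\ref{LemTrunc}). Our examples rely on exact relations among their
parameters, so they say nothing about generic problems. They also use more
than one sensor, although only one sensor has a real choice to make.

Section~\ref{SecBackground} fixes the model and recalls weighted automata.
Section~\ref{SecSim} contains the main construction, which simulates any
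weighted automaton by a detection problem. We deduce undecidability in
Section~\ref{SecUndec}, characterize the sets of optimal designs in
Section~\ref{SecSets}, and close with a discussion in
Section~\ref{SecDiscussion}.

\section{Background}
\label{SecBackground}

The hypothesis $H$ has prior probabilities $\pi^0,\pi^1$. At time $n\ge1$,
sensor $i\in\{1,\dots,d\}$ observes $X_n^i$, which takes values in a finite
set. Given $H$, the observations are independent across sensors and
i.i.d.\ over time. An \emph{instance} specifies the prior, the conditional
distributions and a cost $c\in(0,1/2)$. All these numbers are rational and
strictly positive. (For $c\ge1/2$ it is optimal to take no samples.)

Sensor $i$ sends the bit $U_n^i=\phi_n^i(X_n^i)$, where $\phi_n^i$ is an
arbitrary function. We identify quantizers that differ by an exchange of the
two output labels. A \emph{design} is a sequence
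$\phi=(\phi_1,\phi_2,\dots)$ with $\phi_n=(\phi_n^1,\dots,\phi_n^d)$. It is
\emph{stationary} if it is constant, and \emph{blockwise stationary} if it
is periodic. Its cost is
\[
J(\phi):=\inf_{N,\gamma}\;\E\big\{cN+\mathbb{I}[\gamma\ne H]\big\},
\]
where $N\ge0$ is a stopping time for the messages and $\gamma$ is a decision
based on the messages up to time $N$. We put $J^*:=\inf_\phi J(\phi)$, and
call $\phi$ optimal if $J(\phi)=J^*$.

Designs are deterministic unless we say otherwise. In a \emph{randomized}
design the quantizers are drawn at random, independently over time.
Revealing all the draws to the fusion center cannot increase the cost. Hence
randomization does not lower $J^*$, and almost every realization of an
optimal randomized design is optimal.

It is convenient to work with the odds $\ell$ in favor of $H=1$. Define
\[
W_\phi(\ell):=\inf_{N,\gamma}\Big\{c\,\E_0N+\Prob_0(\gamma=1)
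+\ell\big(c\,\E_1N+\Prob_1(\gamma=0)\big)\Big\},
\]
so that $J(\phi)=\pi^0W_\phi(\pi^1/\pi^0)$. Stopping at once costs
$s(\ell):=\min\{1,\ell\}$. Let $\Lambda$ be the likelihood ratio of the
first message vector, and let $\phi^{(t)}:=(\phi_{t+1},\phi_{t+2},\dots)$.
For a fixed design, the fusion center faces a standard stopping
problem~\cite{Arrow49,Chow71}. We have
\begin{equation}
\label{EqnBellman}
W_\phi=\min\{s,C_\phi\},\qquad
C_\phi(\ell):=c(1+\ell)+\E_0\,W_{\phi^{(1)}}(\ell\Lambda),
\end{equation}
and it is optimal to stop at the first time $t$ at which
$W_{\phi^{(t)}}=s$ at the posterior odds.

Let $J_T(\phi)$ be the cost under the constraint $N\le T$. It is a rational
number, computable from $\phi_1,\dots,\phi_T$ by backward induction.

\begin{lemma}
\label{LemTrunc}
For every design, $0\le J_T(\phi)-J(\phi)\le (1-2c)^T/(4c)$.
\end{lemma}
\begin{proof}
Let $N$ be optimal and put $R_t:=\sum_{n\ge t}\Prob(N>n)$. Stopping never
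has conditional cost above $1/2$, so
$cR_t\le\Prob(N>t)/2=(R_t-R_{t+1})/2$. Thus $R_0\le1/(2c)$ and
$R_{t+1}\le(1-2c)R_t$. Forcing a stop at time $T$ adds at most
$\Prob(N>T)/2\le R_T/2$.
\end{proof}

A \emph{weighted automaton} of dimension $n_0$ consists of a row vector $y$,
two $n_0\times n_0$ matrices $M_0,M_1$ and a column vector $v$, all with
rational entries of either sign. It assigns to a binary word the number
\[
g(w_1\cdots w_k):=yM_{w_1}\cdots M_{w_k}v .
\]
We shall specify automata by \emph{register programs}. Such a program has
finitely many control states and finitely many rational registers, and reads
its input in letters of $r$ bits. On each letter it makes a payment, which
is a polynomial of degree at most two in the registers. It then applies an
affine map to the registers and changes state. The polynomial, the map and
the new state depend on the current state and the letter, and all
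coefficients are rational.

\begin{lemma}
\label{LemRegister}
From a register program one can compute a weighted automaton such that
$g(w_1\cdots w_{rk})$ is the $k$th payment, and $g=0$ on words whose length
is not a multiple of $r$. Its dimension depends only on $r$ and the numbers
of states and registers.
\end{lemma}
\begin{proof}
Let the control state also hold the bits of the unfinished letter. Use one
coordinate for each pair consisting of a state and a monomial of degree at
most two. It holds the value of the monomial if that state is the current
one, and zero otherwise. One more coordinate holds the payment made at the
latest bit. Affine substitutions preserve degree at most two, so each bit
acts linearly on this vector.
\end{proof}

\section{Simulation of weighted automata}
\label{SecSim}

In the instances that we construct, sensors $2,\dots,d$ have binary
observations. We call them \emph{auxiliary}. Replacing their quantizers by
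the identity cannot increase the cost, since the fusion center can apply any
other quantizer itself. For these instances we therefore identify a design
with the sequence of quantizers of sensor~1.

\begin{theorem}
\label{ThmSim}
From a rational $c\in(0,1/2)$ and a weighted automaton one can compute
\begin{itemize}
\item an instance with sampling cost $c$, whose number of sensors and
alphabet sizes are bounded in terms of the dimension of the automaton;
\item rational numbers $J_0$, $K>0$ and $\lambda\in(0,1/10)$;
\item a quantizer $\psi$, and two distinct blocks of quantizers
$\Psi_0,\Psi_1$ of equal length that do not contain $\psi$,
\end{itemize}
with the following properties.

(a) For every $w\in\{0,1\}^{\mathbb N}$, the design
$\phi^w:=\psi\,\Psi_{w_1}\Psi_{w_2}\cdots$ has cost
\begin{equation}
\label{EqnMain}
J(\phi^w)=J_0+K\sum_{k\ge1}\lambda^k g(w_1\cdots w_k),
\end{equation}
and the series converges absolutely, uniformly in $w$.

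(b) Every other design costs strictly more than some $\phi^w$.

\noindent One can also compute a variant with an \emph{exit quantizer}
$\psi_{\rm e}\ne\psi$. In the variant, every design that begins with
$\psi_{\rm e}$ costs exactly $J_0$, part (a) holds, and part (b) holds for
designs that do not begin with $\psi_{\rm e}$.
\end{theorem}

The simulation takes place in the distribution of the log-odds over those
sample paths that have not yet stopped. A new sample convolves this
distribution with a kernel, and stopping cuts off its tails. We first show
that these two operations can multiply a vector by a matrix. We then build
sensors for which the threshold of sensor~1 selects the kernel. Paths will
survive each step with small probability, so the best threshold is
essentially determined by the mean odds of the survivors. These mean odds
serve as a program counter.

Four rational parameters $h>0$, $\rho>1$, $\eta>0$, $\eps>0$ are chosen in
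this order, sufficiently close to $0,1,0,0$ respectively. The constants in
$O(\eta)$ and $O(\eps)$ may depend on $c$, the automaton and the earlier
parameters, but never on the time or the design. All estimates are
effective, so the choices can be made by an algorithm.

\subsection{Matrix products by convolution and truncation}

We first remove signs, in the manner of Turakainen~\cite{Turakainen69}. Put
$D:=2n_0+1$, and let superscripts $\pm$ denote entrywise positive and
negative parts. For $a\in\{0,1\}$ define a nonnegative matrix with rows
$1,\dots,D$ and columns $0,\dots,D$ by
\[
A_a:=\begin{pmatrix}
(M_av)^+&M_a^+&M_a^-&0\\
(M_av)^-&M_a^-&M_a^+&0\\
*&*&*&\sigma
\end{pmatrix}.
\]
Here $\sigma$ is a large integer, the same for both $a$, and the last row is
chosen so that every column sums to $\sigma$. For any row vector $y'$,
\begin{equation}
\label{EqnSigns}
(y',-y',0)A_a=(y'M_av,\;y'M_a,\;-y'M_a,\;0).
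\end{equation}

Consider finitely supported real sequences indexed by integers, which we
call \emph{sites}. A \emph{move} convolves the sequence with a nonnegative
kernel and then deletes all sites on one side of a cut. We use the following
moves, each leading from one \emph{phase} to another. Here $\delta_j$ is the
unit mass at $j$.
\[
\begin{array}{lll}
\text{move}&\text{kernel}&\text{sites kept}\\ \hline
\ph F_D\to\ph M_a\quad(a=0,1)&
\sum_{i,j}A_a(i,j)\,\delta_{j-i(D+1)}\quad&\le D\\
\ph M_a\to\ph R\quad(a=0,1)&\delta_0&\ge0\\
\ph R\to\ph F_0&\delta_0&\ge1\\
\ph F_{i-1}\to\ph E_i\quad(1\le i\le D)\quad&\delta_0+\delta_{iD}&\le i(D+1)\\
\ph E_i\to\ph F_i\quad(1\le i\le D)&\delta_0&\ge i+1
\end{array}
\]
There are two cycles from $\ph F_D$ to itself, one for each $a$, and both
have $2D+3$ moves. We say that a sequence \emph{stores}
$\xi\in\mathbb R^D$ if it equals $\xi_i$ at site $i(D+1)$ for
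$1\le i\le D$, and vanishes elsewhere.

\begin{lemma}
\label{LemCycle}
Apply cycle $a$ to a sequence that stores $\xi$. In phase $\ph R$ the
sequence equals $(\xi A_a)_j$ at the sites $j=0,\dots,D$ and vanishes
elsewhere. At the end of the cycle it stores $((\xi A_a)_j)_{j=1}^D$. In
every phase it is supported in $[-D(D+1),D(D+1)]$.
\end{lemma}
\begin{proof}
The term $(i,j)$ of the first kernel sends site $i'(D+1)$ to
$(i'-i)(D+1)+j$. This lies in $[0,D]$ exactly when $i'=i$, which proves the
first claim. The next move deletes site $0$.

Suppose that in phase $\ph F_{i-1}$ the entries $j\ge i$ are at the sites
$j$, and the entries $1\le j<i$ are at the sites $j(D+1)$. The lowest of
these sites is $i$, and all are below $i(D+1)$. The move to $\ph E_i$
therefore keeps the whole unshifted copy. Of the shifted copy it keeps only
entry $i$, now at site $i(D+1)$. The move to $\ph F_i$ deletes the old copy
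of that entry. Induction gives the second claim, and the bound on the
support follows from these descriptions.
\end{proof}

Ye and Lim~\cite{Ye16} showed that every complex matrix is a product of
Toeplitz matrices. Lemma~\ref{LemCycle} is in the same spirit, but it uses
only nonnegative factors, at the price of extra coordinates.

We run the cycles $w_1,w_2,\dots$ on two sequences. The \emph{carrier}
initially stores $(1,\dots,1)$, and the \emph{signal} initially stores
$(y,-y,0)$. Lemma~\ref{LemCycle} and~\eqref{EqnSigns} give three facts.
\begin{enumerate}
\item[(C1)] Each cycle multiplies the carrier by $\sigma$. Up to this
factor, the carrier depends only on the phase.
\item[(C2)] At the $k$th visit to $\ph R$, the signal at site $0$ is
$g(w_1\cdots w_k)$.
\item[(C3)] At every site, the absolute value of the signal is at most
$\|y\|_\infty$ times the carrier. This holds initially, and nonnegative
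kernels preserve it.
\end{enumerate}

\subsection{A fixed continuation region}

We now translate the sequences so that all cuts occur at the ends of one
interval. Add a starting phase $\ph S$, which makes $P:=2D+5$ phases in all.
Put
\[
G:=P+2,\qquad Q:=G(D+1)^2,\qquad I:=\{-Q,\dots,Q\}.
\]
Each phase $p\ne\ph S$ receives an integer offset $o_p$. In that phase, site
$j$ occupies the three \emph{positions} $Gj+o_p+\{0,1,2\}$, with masses
\begin{equation}
\label{EqnTriple}
(\text{carrier at }j)\cdot(1,1,1)+\eta\,(\text{signal at }j)\cdot\Delta,
\qquad \Delta:=(-\rho,\;1+\rho,\;-1).
\end{equation}
By (C3), these masses are nonnegative for small $\eta$. The vector $\Delta$
is chosen so that, for every affine function $L$,
\begin{equation}
\label{EqnInvisible}
-\rho L(\ell)+(1+\rho)L(\rho\ell)-L(\rho^2\ell)=0 .
\end{equation}

We set $o_{\ph R}:=-Q-1$. Thus in phase $\ph R$ the lowest position of site
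$0$ lies just outside $I$, and the other two lie inside. For the remaining
phases we require
\[
\begin{array}{ll}
Gj+o_p\in[-Q,\,-Q+G-3]&\text{if the move into $p$ keeps the sites $\ge j$},\\
Gj+o_p+2\in[Q-G+3,\,Q]&\text{if the move into $p$ keeps the sites $\le j$}.
\end{array}
\]
By the support bound in Lemma~\ref{LemCycle}, every occupied site that is
kept lies wholly inside $I$, except for site $0$ in phase $\ph R$. Every
deleted site lies wholly on one side of $I$.

For a move $p\to p'$, we replace each term $\delta_j$ of its kernel by
$\delta_{Gj+o_{p'}-o_p}$. From now on, ``kernel'' refers to this kernel on
positions. In phase $\ph S$ we start with $\mu_0:=\delta_{-Q}$. We add a
move $\ph S\to\ph F_D$ whose kernel sends $\mu_0$ to the
measure~\eqref{EqnTriple} of the initial carrier and signal. Along any path
of moves from $\ph S$, define
\begin{equation}
\label{EqnMu}
\mu_{t+1}:=(\mu_t*\kappa)\,\mathbb I_I ,
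\end{equation}
where $\kappa$ is the kernel of move $t+1$. For $t\ge1$, the measure $\mu_t$
is given by~\eqref{EqnTriple}, except that in phase $\ph R$ the lowest
position of site $0$ is missing.

Let $a_p$ be the mean of $\rho^x$ under the normalized carrier part of
$\mu_t$ in phase $p$, and let $a_{\ph S}:=\rho^{-Q}$. By (C1) this depends
only on $p$, and $a_{\ph S}<a_p\le\rho^Q$ for $p\ne\ph S$. Each phase other
than $\ph S$ and $\ph R$ has $P$ permitted offsets, which give $P$ different
values of $a_p$. We choose the offsets one at a time so that \emph{the
numbers $a_p$ are all distinct}. By (C3), whenever the path is in phase $p$
at time $t$,
\begin{equation}
\label{EqnMean}
\frac{\sum_x\mu_t(x)\rho^x}{\sum_x\mu_t(x)}=a_p+O(\eta).
\end{equation}

\subsection{The sensors}

Arrange the $a_p$ in increasing order and choose a rational number strictly
between each consecutive pair. Add $a_{\ph F_D}$ to the chosen numbers, and
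in the exit variant add $a_{\ph S}$ as well. Call the resulting list
$\theta_1<\dots<\theta_m$, so that $m\le P+1$. Put
\[
B:=\rho^Q\,\frac{1+\rho}2,\qquad
B_1:=\rho^Q\,\frac{3+\rho}4,\qquad
B_2:=\rho^Q\,\frac{1+3\rho}4,\qquad
e:=\frac1{1+B}-c-\frac{mh}2 .
\]
Note that $\rho^Q<B_1<B<B_2<\rho^{Q+1}$.

Sensor~1 has alphabet $\{+,-,1,\dots,m\}$. Its distributions $f^0,f^1$ are
given by
\[
f^0(+)=f^1(-)=e,\qquad f^0(i)=h,\qquad f^1(i)=h/\theta_i\quad(1\le i\le m),
\]
with the remaining masses assigned to $f^0(-)$ and $f^1(+)$. We call a
quantizer \emph{proper} if it separates $+$ from $-$. We label it so that
$+$ is sent to $1$, and identify it with the set $S\subseteq\{1,\dots,m\}$
of other letters sent to $1$. The error probabilities of its output bit are
\[
\alpha_S:=e+h|S|,\qquad \beta_S:=e+h\sum_{i\notin S}1/\theta_i .
\]
Taking one sample and deciding according to this bit costs
\begin{equation}
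\label{EqnL}
L_S(\ell):=c(1+\ell)+\alpha_S+\beta_S\ell
=(c+e)(1+\ell)+h\Big(|S|+\sum_{i\notin S}\frac{\ell}{\theta_i}\Big).
\end{equation}

We say that $S$ is \emph{allowed} in phase $p$ if it minimizes $L_S(a_p)$.
By~\eqref{EqnL}, the allowed quantizers are the threshold rules
$S_j:=\{1,\dots,j\}$ with $\theta_j\le a_p\le\theta_{j+1}$, where
$\theta_0:=0$ and $\theta_{m+1}:=\infty$. Each of $S_0,\dots,S_m$ is allowed
in exactly one phase. Phase $\ph F_D$ has two allowed quantizers, as does
$\ph S$ in the exit variant, and every other phase has one.

In the exit variant we put $\psi_{\rm e}:=S_0$ and $\kappa_0:=0$. Apart from
this, we match the quantizers allowed in each phase with the moves out of
that phase, and write $\kappa_j$ for the kernel of the move matched with
$S_j$. The quantizer $\psi$ is the one matched with $\ph S\to\ph F_D$, and
the block $\Psi_a$ lists the quantizers of cycle $a$.

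Put $\Gamma_j:=(1-\beta_{S_j})/\alpha_{S_j}$. As $h\to0$ and $\rho\to1$,
these ratios tend to $\Gamma:=(1+2c)/(1-2c)>1$. For each pair $(j,z)$ with
$\kappa_j(z)>0$ we add an auxiliary sensor, which either \emph{fires} or
does not. Its odds of firing under the two hypotheses are
\[
q^0_{jz}:=\frac{\eps\,\kappa_j(z)}{\alpha_{S_j}},\qquad
q^1_{jz}:=q^0_{jz}\,\frac{\rho^z}{\Gamma_j}\;<\;q^0_{jz}.
\]
One last auxiliary sensor, the \emph{balancing} sensor, fires with odds $q$
under $H=0$ and $\Gamma_*q$ under $H=1$. Here $\Gamma_*:=(1+\Gamma)/2$, and
$q$ solves
\[
\frac{1+\Gamma_*q}{1+q}=\prod_{j,z}\frac{1+q^0_{jz}}{1+q^1_{jz}} .
\]
The right side exceeds $1$ by $O(\eps)$, so $q$ is positive, rational and
$O(\eps)$. With this choice, the probability that no auxiliary sensor fires
is the same under both hypotheses. We denote it by $1/Z=1-O(\eps)$ and put
$\bar\eps:=\eps/Z$. The likelihood ratio of a message vector is then the
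likelihood ratio of the bit of sensor~1, multiplied by the odds ratios of
the sensors that fire.

When $S_j$ is used, we call a message vector \emph{resonant} if sensor~1
sends $1$, one sensor $(j,z)$ with the same index $j$ fires, and no other
sensor fires. Such a vector has
\begin{equation}
\label{EqnResonant}
\Prob_0\text{-probability }\ \bar\eps\,\kappa_j(z)
\qquad\text{and likelihood ratio }\ \rho^z .
\end{equation}
The next lemma shows that all other message vectors end the test, and
locates the continuation region. Its proof is in the Appendix.

\begin{lemma}
\label{LemStop}
One can choose $h$, then $\rho$, and $\delta>0$, depending only on $c$ and
$D$, so that the following hold for all sufficiently small $\eps$, uniformly
in $\theta_1,\dots,\theta_m\in[\rho^{-Q-1},\rho^{Q+1}]$.

(a) Under each $S_j$, every nonresonant message vector has likelihood ratio
outside $[\rho^{-2Q-2},\rho^{2Q+2}]$.

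(b) For every proper $S$, we have $L_S\le s-\delta$ on $[1/B_1,B_1]$ and
$L_S\ge s+\delta$ outside $(1/B_2,B_2)$.

(c) If $\phi_1$ is not proper, then $W_\phi=s$. If $\phi_1=S$ is proper,
then $W_\phi=s$ outside $(1/B_2,B_2)$, and $W_\phi=L_S+O(\eps)<s$ on
$[1/B_1,B_1]$. Both statements hold whatever $\phi_2,\phi_3,\dots$ may be.
\end{lemma}

\subsection{Proof of Theorem~\ref{ThmSim}}

Associate with position $x$ the odds $\ell_x:=\ell_*\rho^x$, and let the
prior odds be $\ell_{-Q}$. The number $\ell_*=1+O(\eps)$ is fixed in Step~4.
In the exit variant, $\theta_1$ is moved by $O(\eps)$ in Step~5, and the
matching of quantizers with moves is left as it is. Steps 1--3 hold for all
such adjustments.

\medskip\noindent\emph{Step 1: The stopping rule.}
For small $\eps$, the odds $\ell_x$ lie in $[1/B_1,B_1]$ if $x\in I$, and
outside $(1/B_2,B_2)$ if $x\notin I$. Suppose that $\phi_1,\dots,\phi_t$ are
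the quantizers of a path of moves from $\ph S$. By Lemma~\ref{LemStop}(c),
before time $t$ the fusion center continues at every position in $I$. Up to
and including time $t$, it stops at every position outside $I$. By
Lemma~\ref{LemStop}(a), it also stops after any nonresonant vector, and its
decision then does not depend on the position it came from.

By~\eqref{EqnMu} and~\eqref{EqnResonant}, the positions of the remaining
paths at time $t$ have $\Prob_0$-measure $\bar\eps^{\,t}\mu_t$. Therefore
\begin{equation}
\label{EqnSplit}
J(\phi)/\pi^0=(\text{a term depending only on }\phi_1,\dots,\phi_t)
+\bar\eps^{\,t}\sum_{x\in I}\mu_t(x)\,W_{\phi^{(t)}}(\ell_x).
\end{equation}

\medskip\noindent\emph{Step 2: Other designs are suboptimal.}
Let $\phi$ be a design that is not of the form $\phi^w$ and does not begin
with an exit quantizer. For some $t\ge0$, its first $t$ quantizers follow a
path of moves to a phase $p$, and $\phi_{t+1}$ is not allowed in $p$. Choose
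a design $\phi^w$ with the same first $t$ quantizers, and let $S^*$ be its
next quantizer. We compare the two designs using~\eqref{EqnSplit} and
Lemma~\ref{LemStop}. Write $|\mu_t|>0$ for the total mass of $\mu_t$.

If $\phi_{t+1}$ is not proper, the sum in~\eqref{EqnSplit} is larger for
$\phi$ than for $\phi^w$ by at least $|\mu_t|(\delta-O(\eps))$. If
$\phi_{t+1}=S$ is proper, then by~\eqref{EqnMean}, and because $L_S$ and
$L_{S^*}$ are affine, it is larger by
\[
|\mu_t|\,\big(L_S(a_p)-L_{S^*}(a_p)+O(\eta)+O(\eps)\big).
\]
There are finitely many gaps $L_S(a_p)-L_{S^*}(a_p)$ of this kind. Evaluated
at the unadjusted $\theta_i$, they are positive and do not depend on $\eta$
or $\eps$. Taking $\eta$ and then $\eps$ small gives $J(\phi)>J(\phi^w)$.
This proves (b).

\medskip\noindent\emph{Step 3: The cost of the signal.}
Consider the design $\phi^w$. Under $S_j$, let $u_j$ be the
$\Prob_0$-probability of a nonresonant vector with likelihood ratio above
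$1$, and let $v_j$ be the $\Prob_1$-probability of a nonresonant vector with
likelihood ratio below $1$. Then $u_j=\alpha_{S_j}+O(\eps)$ and
$v_j=\beta_{S_j}+O(\eps)$. By Step~1, if sample $t+1$ uses $S_j$, its
contribution to $J(\phi^w)/\pi^0$ is exactly
\begin{equation}
\label{EqnStage}
\bar\eps^{\,t}\sum_{x\in I}\mu_t(x)\big[c(1+\ell_x)+u_j+v_j\ell_x\big]
+\bar\eps^{\,t+1}\sum_{x\notin I}(\mu_t*\kappa_j)(x)\,s(\ell_x).
\end{equation}
The first sample contributes a constant. For $t\ge1$, we
split~\eqref{EqnStage} into a carrier part and a signal part according
to~\eqref{EqnTriple}. The bracket is affine in $\ell_x$, and $s$ is affine
on each side of $I$. By~\eqref{EqnInvisible}, the signal at a site
contributes nothing as long as its three positions stay together. They are
separated only at site $0$ on entering phase $\ph R$.

At that site, the lowest position has odds $\ell':=\ell_{-Q-1}$. It stops at
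once and pays $\ell'$ per unit mass. The other two positions take one more
sample, with the quantizer $S_j$ of the move $\ph R\to\ph F_0$. The kernel
of this move is some $\delta_z$, and it carries them below $I$. So at odds
$\ell$ they pay
\[
\widetilde L(\ell):=c(1+\ell)+u_j+v_j\ell+\bar\eps\rho^z\ell
=L_{S_j}(\ell)+O(\eps).
\]
By~\eqref{EqnInvisible}, the total payment of the triple $\Delta$ is
\[
-\rho\ell'+(1+\rho)\widetilde L(\rho\ell')-\widetilde L(\rho^2\ell')
=\rho\big(\widetilde L(\ell')-\ell'\big),
\]
which is positive by Lemma~\ref{LemStop}(b). The $k$th visit to $\ph R$
occurs at time $k(2D+3)-2D$. By (C2), the whole contribution of the signal
to $J(\phi^w)$ is thus $K\sum_k\lambda^kg(w_1\cdots w_k)$, where
\[
\lambda:=\bar\eps^{\,2D+3},\qquad
K:=\pi^0\,\eta\,\rho\,\big(\widetilde L(\ell')-\ell'\big)\,
\bar\eps^{\,-2D}>0 .
\]
We take $\eps$ so small that $\sigma\lambda<1/10$. By (C1)--(C3),
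$|g(w_1\cdots w_k)|\le\|y\|_\infty\sigma^k$, so the series converges
absolutely and uniformly.

\medskip\noindent\emph{Step 4: The cost of the carrier.}
By (C1), the carrier part of~\eqref{EqnStage}, summed over the $k$th cycle,
has the form $\bar\eps\,(\sigma\lambda)^{k-1}\,\Xi_{w_k}(\ell_*)$. Here
$\Xi_0$ and $\Xi_1$ are affine functions with rational coefficients that do
not depend on $k$ or $w$.

Up to $O(\eps)$ in each coefficient, $\Xi_a$ comes from the first sample of
the cycle. At that point the carrier has mass $3D$ and mean odds
$\ell_*a_{\ph F_D}$. The two quantizers allowed in $\ph F_D$ differ only on
the letter $i$ with $\theta_i=a_{\ph F_D}$. So~\eqref{EqnL} gives
\[
\Xi_1(\ell_*)-\Xi_0(\ell_*)=\pm3Dh\,(1-\ell_*)+O(\eps)+O(\eps)\,\ell_* .
\]
For small $\eps$, this affine function has a rational root
$\ell_*=1+O(\eps)$. We use this root to define the prior. The two cycles
then have the same carrier cost, so the first sample and the carrier
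together cost an amount $J_0$ that does not depend on $w$. It is rational,
being a rational number plus the sum of a rational geometric series. This
proves (a).

\medskip\noindent\emph{Step 5: The exit quantizer.}
In the exit variant, $\theta_1=\rho^{-Q}$, $\psi=S_1$ and
$\psi_{\rm e}=S_0$. Changing $\theta_1$ transfers $f^1$-mass between the
letters $1$ and $+$. This has no effect on the output of any $S_j$ with
$j\ge1$. Hence it does not affect the auxiliary sensors, $\ell_*$, or the
formula~\eqref{EqnMain}.

Since $\kappa_0=0$, a design beginning with $S_0$ takes exactly one sample.
By Lemma~\ref{LemStop}(a) and continuity, the decision for each message
vector is constant as $\theta_1$ ranges over $[\rho^{-Q-1},\rho^{Q+1}]$. The
cost of such a design is therefore an affine function of $1/\theta_1$ with
rational coefficients. Up to $O(\eps)$ in each coefficient, it equals
\[
\pi^0\Big[L_{S_1}(\ell_{-Q})+h\big(\ell_{-Q}/\theta_1-1\big)\Big].
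\]
On the other hand, $J_0=\pi^0L_{S_1}(\ell_{-Q})+O(\eps)$. So there is a
rational $\theta_1=\rho^{-Q}+O(\eps)$ for which this cost is exactly $J_0$.
This completes the proof. \qed

\section{Undecidability of stationarity}
\label{SecUndec}

Post's correspondence problem asks, for given pairs of words $(u_i,u_i')$
over a two-letter alphabet, whether
$u_{i_1}\cdots u_{i_n}=u'_{i_1}\cdots u'_{i_n}$ for some nonempty sequence
of indices. Matiyasevich and S\'enizergues~\cite{Matiyasevich05} proved that
it is undecidable for seven pairs. The solvable inputs are recursively
enumerable, so the unsolvable ones are not.

\begin{theorem}
\label{ThmUndec}
There is an absolute constant $d_0$ with the following property. Fix any
rational $c\in(0,1/2)$. Consider the instances with sampling cost $c$, at
most $d_0$ conditionally independent sensors, observation alphabets of size
at most $d_0$, and one-bit messages. Each of the following questions is
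undecidable, and its positive instances are not even recursively enumerable.
\begin{enumerate}
\item[(i)] Is some stationary design optimal?
\item[(ii)] Is some blockwise stationary design optimal?
\item[(iii)] Given also a rational number $J_0$, is $J^*\ge J_0$?
\end{enumerate}
The same is true when randomized designs are allowed.
\end{theorem}
\begin{proof}
Take seven pairs of words over $\{1,2\}$. Reading a word as an integer in
base three is injective, and appending a fixed word is an affine map of this
integer. Consider a register program with three-bit letters, named
$1,\dots,7$ and \textsc{end}. It has two registers $Y$ and $Y'$, initially
zero. On letter $i$ it appends $u_i$ to $Y$ and $u_i'$ to $Y'$. At the first
\textsc{end} it pays $(Y-Y')^2-1/2$, unless that is the first letter of the
input. All other payments are zero.

Apply Lemma~\ref{LemRegister} and the exit variant of Theorem~\ref{ThmSim}.
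The dimension of the automaton is an absolute constant, which gives $d_0$.
The series in~\eqref{EqnMain} has at most one nonzero term, and that term
can be negative if and only if the correspondence problem has a solution.

If there is no solution, then $J^*=J_0$, and the stationary design
$\psi_{\rm e}\psi_{\rm e}\cdots$ is optimal. All three answers are yes.

If there is a solution, then $J^*<J_0$, and every optimal design has the
form $\phi^w$. Such a design uses $\psi$ at time $1$ and never again, so it
is not periodic. An optimal randomized design must use $\psi$ with
probability one at time $1$ and with probability zero afterwards, so it is
not periodic either. All three answers are no.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Suppose that the optimality of a stationary design is to be proved by
a finite certificate that an algorithm can check, such as a finitely
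described solution of a dynamic program. The instances that have such a
certificate are recursively enumerable. Every sound method of this kind
therefore misses some instance in which a stationary design is optimal.

\item The auxiliary sensors can be merged into one sensor whose message
alphabet is as large as its observation alphabet. So two conditionally
independent sensors suffice if their message alphabets may differ. Merging
all the sensors gives the theorem for a single sensor with a prescribed
finite class of quantizers, a setting studied in~\cite{Nguyen08}.

\item With feedback, the same instances are easy. In Case E threshold rules
suffice~\cite{Veeravalli93}, and the proof of Lemma~\ref{LemStop} does not
depend on how later quantizers are chosen. The problem becomes a Markov
decision problem on the finite set $I$, which can be solved exactly by
linear programming.
\end{enumerate}

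\section{On the set of optimal designs}
\label{SecSets}

Theorem~\ref{ThmUndec} leaves open the possibility that every instance has
an optimal design of some simple form, for example an eventually periodic
one, even if we cannot find it. In this section we rule this out.

\begin{definition}
A set $\mathcal P$ of infinite sequences over a finite alphabet is
\emph{effectively closed} if some algorithm enumerates a list of finite
words such that $\mathcal P$ consists of the sequences with no prefix on the
list.
\end{definition}

These sets are the $\Pi^0_1$ classes of computability
theory~\cite{Jockusch72}. A map between sets of sequences is
\emph{computable} if one algorithm computes each entry of the output from
finitely many entries of the input.

\begin{theorem}
\label{ThmUniversal}
(a) In every instance, the set of optimal designs is nonempty and
effectively closed.

(b) Conversely, let $\mathcal P\subseteq\{0,1\}^{\mathbb N}$ be nonempty and
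effectively closed, and let $c\in(0,1/2)$ be rational. There are an instance
with sampling cost $c$ and a bijection, computable in both directions,
between $\mathcal P$ and the set of optimal quantizer sequences of sensor~1.
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{LemTrunc}, $J$ is the uniform limit of the functions
$J_T$. It is therefore continuous on the compact space of designs and
attains its minimum. List the prefix $\phi_1\cdots\phi_T$ whenever
\[
J_T(\phi)-(1-2c)^T/(4c)>\min_{\phi'}J_T(\phi').
\]
The left side is at most $J(\phi)$ and tends to it. The right side is at
least $J^*$ and tends to it. So $\phi$ has a listed prefix exactly when
$J(\phi)>J^*$.

(b) Fix an enumeration of forbidden prefixes for $\mathcal P$. None of them
is empty. There is an algorithm that prints an infinite sequence of rounds
$n=0,1,2,\dots$ of the following form. Round $n$ consists of $n$ symbols
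from $\{0,1,*\}$ followed by $\#$. The $n$ symbols are either all $*$, or a
forbidden word padded on the right with $*$. Every forbidden word appears in
some round. Counter machines simulate Turing machines~\cite{Minsky67}, so we
may take this algorithm to be a finite program acting on nonnegative integer
counters, initially zero. Its instructions increment a counter, decrement a
counter, branch on whether a counter is zero, or print a symbol. Its run
never decrements a zero counter.

We define a register program that executes one instruction for each two-bit
letter $(\tau,b)$. A counter with value $n_i$ is held in a register
$x_i=2^{-n_i}$. There are two further registers $Y$ and $Y'$, initially
zero.
\begin{itemize}
\item An increment halves $x_i$, and a decrement doubles it.
\item At a branch on counter $i$, the bit $\tau$ is a claim. If $\tau=1$,
the program takes the zero branch and pays $3/4-x_i$. If $\tau=0$, it takes
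the other branch and pays nothing.
\item On printing $0$, $1$ or $*$, it sets $Y\leftarrow2Y+b$. The control
state records whether the current round has contained a symbol other than
$*$, and whether $b$ has agreed with every such symbol.
\item On printing $\#$, it pays a penalty $(Y-Y')^2$. It pays a further
penalty of $1$ if the round contained symbols other than $*$ and $b$ agreed
with all of them. It then sets $(Y,Y')\leftarrow(0,2Y+b)$.
\item It pays a penalty of $1$ if $\tau=1$ at an instruction other than a
branch, or if $b=1$ at an instruction other than a print.
\end{itemize}
Apply Lemma~\ref{LemRegister} and Theorem~\ref{ThmSim} without an exit
quantizer. The optimal designs are the $\phi^w$ for which $w$ minimizes the
total payment, discounted by $\lambda^2$ per letter.

Call $w$ \emph{truthful} if all its claims are correct. All truthful words
follow the same run, so they have the same discounted total $V$ of branch
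payments. Each of these payments is $0$ or $-1/4$. Suppose that the first
false claim in $w$ occurs at letter $k$. At that moment the tested register
is either $1$ or at most $1/2$, so the false claim costs at least $1/4$ more
than the true one. All the $x_i$ are then at most $1$, so a branch payment
$j$ letters later is at least $-2^j$. The discounted total of branch
payments is thus at least
\[
V+\lambda^{2k}\Big(\frac14-\sum_{j\ge1}(2\lambda^2)^j\Big)>V .
\]
Penalties are nonnegative. Hence every word pays at least $V$, with equality
exactly when it is truthful and incurs no penalty.

For a truthful word, let $b_{n+1}$ be the bit $b$ read at the symbol $\#$ of
round $n$. By induction on $n$, the penalties $(Y-Y')^2$ all vanish if and
only if, for every $n$, the bits read at the first $n$ symbols of round $n$
are $b_1,\dots,b_n$. Given this, the remaining penalties vanish if and only
if the unused bits are zero and no forbidden word is a prefix of
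$b_1b_2\cdots$. So the truthful words without penalty correspond bijectively
to the sequences $b_1b_2\cdots\in\mathcal P$. Since $\mathcal P$ is
nonempty, they are the minimizers. Both directions of the correspondence are
computed by running the counter machine, and the correspondence between $w$
and $\phi^w$ is computable as well.
\end{proof}

\begin{cor}
\label{CorNoncomp}
For every rational $c\in(0,1/2)$ there is an instance with sampling cost $c$
in which no optimal design is computable. In particular, no optimal design
is eventually periodic. No randomized design with computable probabilities
is optimal either.
\end{cor}
\begin{proof}
Let $\mathcal P$ be the set of binary sequences $b$ such that $b_i$ differs
from the output of the $i$th Turing machine on input $i$ whenever that
machine halts. This standard set is nonempty and effectively closed, and by
diagonalization it has no computable member. Apply
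Theorem~\ref{ThmUniversal}(b).

Suppose that a randomized design with computable probabilities were optimal.
For each $n$ we could compute a quantizer that has positive probability at
time $n$. Every prefix of the resulting sequence has positive probability,
so it extends to an optimal design. The set of optimal designs is closed, so
the sequence itself would be optimal, a contradiction.
\end{proof}

\section{Discussion}
\label{SecDiscussion}

We have shown that sequential decentralized detection without memory or
feedback cannot be solved exactly by any algorithm, even when the sensors
are conditionally independent. The optimal quantizer at each time is a
threshold rule, but the sequence of thresholds can carry out an arbitrary
computation, and it may have no finite description. By
Lemma~\ref{LemTrunc}, the blockwise stationary designs of~\cite{Nguyen08}
approach the optimal cost exponentially fast in their period. By
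Corollary~\ref{CorNoncomp}, no computable enlargement of that class always
attains it.

Several questions remain. First, is the problem decidable for a single
sensor that may use every quantizer with a given number of outputs? Our
construction needs a second source of information to cancel the likelihood
ratio of the first. Second, for fixed alphabets, does almost every choice of
the parameters admit an eventually periodic optimal design? Third, the
search in Lemma~\ref{LemTrunc} is exponential in $1/c$. Can the optimal cost
be approximated within any fixed factor greater than one in time polynomial
in the size of the instance?

\appendix
\section*{Appendix}

\noindent{\bf Proof of Lemma~\ref{LemStop}}
\medskip

Put $e_0:=1/2-c$, so that $\Gamma=(1-e_0)/e_0$. Fix a rational $\bar\ell>1$
with $\bar\ell^{\,2}<\min\{\Gamma_*,\Gamma/\Gamma_*\}$, and put
$\bar p:=1/(1+\bar\ell)$. Then $e_0<\bar p<1/2$. We require
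$\rho^{2Q+2}<\min\{2,\bar\ell^{\,2}\}$. The numbers $m$ and $Q$, and all
shifts $z$ that occur in the kernels, are bounded in terms of $D$. Hence, as
$h\to0$ and $\rho\to1$, the following limits hold uniformly in the
$\theta_i$:
\begin{itemize}
\item $f^0(+),f^1(-)\to e_0$ and $f^0(-),f^1(+)\to1-e_0$;
\item the two outputs of any proper quantizer have likelihood ratios tending
to $\Gamma$ and $1/\Gamma$;
\item the odds ratio $\rho^z/\Gamma_j$ of every sensor $(j,z)$ tends to
$1/\Gamma$.
\end{itemize}

(a) Consider any proper quantizer. Suppose that $k$ of the sensors $(j,z)$
fire, and let $i\in\{0,1\}$ indicate whether the balancing sensor fires. For
$k\le2$, the likelihood ratio of the message vector tends to
$\Gamma^{\pm1-k}\Gamma_*^{\,i}$. This limit lies outside
$[\bar\ell^{-2},\bar\ell^{\,2}]$ unless sensor~1 sends $1$, $k=1$ and $i=0$.
For $k=2$ it is below $\bar\ell^{-2}$, and further firings of sensors
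$(j,z)$ only decrease the ratio. So for $h$ and $\rho-1$ small, every
message vector outside the exceptional case has likelihood ratio outside
$[\bar\ell^{-2},\bar\ell^{\,2}]$.

Under $S_j$, a nonresonant vector in the exceptional case has likelihood
ratio $\rho^z\Gamma_j/\Gamma_{j'}$ with $j'\ne j$. Fix $h$ and let
$\rho\to1$. With $e':=e_0-mh/2$,
\[
\Gamma_j\to\frac{1-e'-mh+jh}{e'+jh}.
\]
These limits exceed $1$ and are therefore strictly decreasing in $j$. So
$\rho^z\Gamma_j/\Gamma_{j'}$ has a limit different from $1$, while the
interval $[\rho^{-2Q-2},\rho^{2Q+2}]$ shrinks to $\{1\}$. This proves (a).

(b) By~\eqref{EqnL} and the definition of $e$,
\[
L_S(\ell)-\frac{1+\ell}{1+B}
=h\sum_{i=1}^m\Big(t_i-\frac{1+\ell}2\Big),
\qquad t_i\in\{1,\ \ell/\theta_i\}.
\]
For $\ell\in[\rho^{-Q-1},\rho^{Q+1}]$, both $t_i$ and $(1+\ell)/2$ lie in
$[\rho^{-2Q-2},\rho^{2Q+2}]$, an interval of length at most
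$8(Q+1)(\rho-1)$. If $h\le1/(384\,m(Q+1))$, the right side is therefore at
most $\delta:=(\rho-1)/48$ in absolute value.

For $i=1,2$, the function $(1+\ell)/(1+B)-s(\ell)$ equals $(B_i-B)/(1+B)$ at
$\ell=B_i$, and $(B_i-B)/(B_i(1+B))$ at $\ell=1/B_i$. These values are at
most $-2\delta$ for $i=1$ and at least $2\delta$ for $i=2$. Hence
$L_S-s\le-\delta$ at $B_1^{\pm1}$ and $L_S-s\ge\delta$ at $B_2^{\pm1}$.
Since $L_S-s$ is convex, (b) follows.

(c) We first show that every design satisfies
\begin{equation}
\label{EqnLower}
W_\phi(\ell)\ge\underline W(\ell):=\min\{s(\ell),\ \bar p\,(1+\ell)\}.
\end{equation}
Fix $\zeta>0$ with $\zeta\le c(1-2\bar p)$ and $c+(1-\zeta)\bar p>1/2$. For
any quantizer,
$\E_0s(\ell\Lambda)=\sum_u\min\{\Prob_0(u),\ell\,\Prob_1(u)\}$, where $u$
ranges over message vectors. This sum can only decrease if we replace the
messages by the raw observations. Keep only the two raw outcomes in which
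sensor~1 sees $+$ or $-$ and no auxiliary sensor fires. For $h$, $\rho-1$
and $\eps$ small, this gives
\[
\E_0s(\ell\Lambda)\ge(1-\zeta)\big[\min\{e_0,\ell(1-e_0)\}
+\min\{1-e_0,\ell e_0\}\big]
=(1-\zeta)\min\{s(\ell),e_0(1+\ell)\}.
\]
Now $\underline W\ge2\bar p\,s$. Writing $p:=s(\ell)/(1+\ell)$, we obtain
\[
\frac{c(1+\ell)+\E_0\underline W(\ell\Lambda)-\underline W(\ell)}{1+\ell}
\ge c-\zeta-\big[\min\{p,\bar p\}-2\bar p\min\{p,e_0\}\big].
\]
The bracket is nondecreasing in $p$, and its maximum is
$\bar p(1-2e_0)=2\bar pc$. So the right side is nonnegative. By
induction using~\eqref{EqnBellman}, every finite-horizon value function is
at least $\underline W$. These functions converge to $W_\phi$ by
Lemma~\ref{LemTrunc}, whose proof applies to any prior. This
proves~\eqref{EqnLower}. In particular, $W_\phi=s$ outside
$[1/\bar\ell,\bar\ell\,]$ for every design.

It remains to consider $\ell\in[1/\bar\ell,\bar\ell\,]$, where
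$\underline W(\ell)=\bar p(1+\ell)$. If $\phi_1$ is not proper, one message
vector has probability at least $1-\zeta$ under both hypotheses.
By~\eqref{EqnLower},
\[
C_\phi(\ell)\ge\big(c+(1-\zeta)\bar p\big)(1+\ell)>s(\ell),
\]
so $W_\phi(\ell)=s(\ell)$.

Finally, let $\phi_1=S$ be proper. By the proof of (a), the two message
vectors in which no auxiliary sensor fires lead to odds above $\bar\ell$ and
below $1/\bar\ell$ respectively. There $W_{\phi^{(1)}}=s$, so these vectors
contribute $(\alpha_S+\beta_S\ell)/Z$ to $C_\phi(\ell)$. The other vectors
contribute between $0$ and $1-1/Z$, because $0\le W_{\phi^{(1)}}\le1$. Thus
\[
|C_\phi(\ell)-L_S(\ell)|\le(1+\bar\ell)(1-1/Z)=O(\eps).
\]
Once this bound is below $\delta$, the claim follows from (b)
and~\eqref{EqnBellman}. \qed

\end{document}
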